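\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Seq}{\N^{<\N}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Small cancellation and highly transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use small cancellation quotients to build finitely generated simple groups whose multiply transitive actions are all prescribed in advance. In particular, we construct a group which acts faithfully and $k$-transitively for every $k$, but which is not highly transitive. This answers a question of Hull and Osin. We also show that the highly transitive groups form a complete analytic subset of the space of marked groups, and that no Borel condition characterizes them, even among torsion-free simple groups of infinite transitivity degree.
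\end{abstract}

\tableofcontents

\section{Introduction}

Small cancellation over hyperbolic groups, proposed by Gromov \cite{Gr} and developed by Olshanskii \cite{Ols}, is a way of imposing new relations on a group while leaving a chosen finite part of it untouched. Later versions of the theory leave an infinite part untouched. This part is a quasi-convex subset of a hyperbolic group in the work of Minasyan \cite{Min}, and a collection of peripheral subgroups in the work of Osin \cite{Osi}. In the following theorem of Hull it is a ball with respect to a possibly infinite generating set.

\begin{thm}\cite[Theorem 7.1]{Hull}\label{hull}
Let $G$ be a group acting acylindrically on a hyperbolic Cayley graph $\Gamma(G,\mathcal A)$. Let $S\le G$ act non-elementarily and normalize no non-trivial finite subgroup. Given $t_1,\dots,t_m\in G$ and a ball in $\Gamma(G,\mathcal A)$, there is an acylindrically hyperbolic quotient of $G$ into which the ball injects, and in which the image of $S$ contains the images of $t_1,\dots,t_m$.
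\end{thm}

In \cite[Section 7]{Hull}, as in \cite{Osi}, quotients of this kind alternate with HNN-extensions and amalgamated products. A new letter is adjoined in order to solve an equation, a quotient moves the letter into $S$, and injectivity protects what has already been achieved. The limit is a quotient of the original group in which infinitely many equations have been solved.

Our aim is to apply this scheme to group actions. The new letters will make certain actions more transitive, and the protected infinite sets will be made of cosets of point stabilizers. Every subgroup which might fix a point in an unwanted action will take its turn in the role of $S$.

\begin{defn}
An action on a set $X$ is \emph{$k$-transitive} if $|X|\ge k$ and the induced action on $k$-tuples of distinct points is transitive. The \emph{degree} of the action is the supremum of such $k$. The \emph{transitivity degree} $\td(G)$ of a countable group $G$ is the supremum of the degrees of its faithful actions. We call $G$ \emph{highly transitive} if it has a faithful action of infinite degree.
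\end{defn}

Thus the highly transitive groups are the countable dense subgroups of the symmetric group of $\N$. Hull and Osin showed that they include all countable acylindrically hyperbolic groups with trivial finite radical \cite[Theorem 1.2]{HO}.

A highly transitive group has infinite transitivity degree. Hull and Osin asked whether the converse holds \cite[Question 6.2]{HO}, and the question is repeated in \cite{FLMS,LM1}. The answer is known to be positive in several classes. An infinite subgroup of a mapping class group, or of the fundamental group of a compact $3$-manifold, is highly transitive unless its transitivity degree is $1$ \cite{HO}. A group with a faithful minimal action of general type on a tree is highly transitive unless its transitivity degree is at most $3$ \cite{FLMS,LM1}; see \cite{Ryb} for related bounds for groups acting on hyperbolic spaces. We show that the answer is negative in general.

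\begin{thm}[Corollary \ref{counter}]\label{introcounter}
Every non-cyclic torsion-free hyperbolic group has a torsion-free simple quotient $Q$ such that $\td(Q)=\infty$ and $Q$ is not highly transitive. Moreover, every action of $Q$ on an infinite set has infinitely many orbits on $r$-tuples for some $r$.
\end{thm}

Starting from a torsion-free cocompact lattice in $Sp(2,1)$, we obtain such a group with Kazhdan's Property $(T)$.

One may hope to repair the converse by adding further conditions. More broadly, the introduction of \cite{HO} asks whether highly transitive groups admit a reasonable classification. Our second result gives a negative answer in the sense of descriptive set theory. Let $\mathcal G_m$ denote the compact space of marked $m$-generated groups.

\begin{thm}[Theorem \ref{analytic}]\label{introanalytic}
For every $m\ge2$, the highly transitive groups form a complete analytic subset of $\mathcal G_m$. Moreover, $\mathcal G_m$ has a compact subset, consisting of torsion-free simple groups of infinite transitivity degree, in which the highly transitive groups do not form a Borel set.
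\end{thm}

Any property expressed by quantifiers over elements and by countable conjunctions and disjunctions defines a Borel subset of $\mathcal G_m$. So no such property characterizes high transitivity. Results of this type are known for other classes; for instance, Wesolek and Williams proved that elementary amenability is not Borel \cite{WW}.

The most prominent necessary condition for high transitivity concerns mixed identities. A highly transitive group either has a normal subgroup isomorphic to the infinite alternating group or is mixed identity free \cite[Theorem 1.6]{HO}. This condition is Borel, and so it cannot close the gap.

\begin{cor}[Corollary \ref{mif}]
There is a $2$-generated, simple, mixed identity free group of infinite transitivity degree which is not highly transitive.
\end{cor}

All of these results come from one construction (Theorem \ref{main}). It assigns to each countable rooted tree a group whose $2$-transitive actions correspond to the infinite branches of the tree. The first non-trivial classification of the highly transitive actions of a finitely generated group is due to Le Boudec and Matte Bon \cite{LM2}. In our groups the outcome of such a classification can be chosen freely.

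\begin{thm}[Theorem \ref{spectrum}]\label{introspectrum}
For each $k\in\{2,3,\dots,\infty\}$, let $\kappa_k$ be a cardinal which is at most countable or equal to $2^{\aleph_0}$. Every non-cyclic torsion-free hyperbolic group has a torsion-free simple quotient which has, for every $k$, exactly $\kappa_k$ isomorphism classes of actions of degree $k$.
\end{thm}

No other cardinals occur for a countable group (Remark \ref{sharp}). The special case in which only one $\kappa_k$ is non-zero concerns finite values of $\td$ (cf.\ \cite[Question 6.1]{HO}), which are not our focus here.

Several ingredients of the proof are borrowed. We need to control conjugacy in the quotients, and so we work with hyperbolic groups and use Minasyan's theorem \cite{Min} in place of Theorem \ref{hull}. Minasyan used it to construct simple groups in which every proper subgroup is conjugate into a given malnormal subgroup \cite[Corollary 3]{Min}. The way in which we enlarge a point stabilizer is that of \cite[Section 3]{HO}, and goes back to \cite{BO,Cha}. Free constructions and small cancellation were also combined by Andr\'e and Guirardel to produce sharply $2$-transitive groups \cite{AG}. What we add is control of the periodic points of each element in infinitely many actions at once. By a compactness argument, this controls all subgroups of the limit, including those which are not finitely generated.

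Section \ref{prelim} collects the results that we quote. In Section \ref{control} we isolate the information which is carried from one stage of the construction to the next. Sections \ref{quotients} and \ref{products} show that it survives small cancellation quotients and free products, respectively. In Section \ref{applications} we prove Theorem \ref{main} and deduce the results stated above.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.}
We include $0$ in $\N$. Groups act on the left, and two actions of a group are \emph{isomorphic} if there is an equivariant bijection between the underlying sets. A point is \emph{periodic} for an element $h$ if its $\langle h\rangle$-orbit is finite. We write $\Per(h,X)$ for the set of periodic points of $h$ in $X$. A finite orbit of a subgroup is contained in $\Per(h,X)$ for each element $h$ of that subgroup. The centralizer of $h$ in $G$ is denoted by $C_G(h)$.

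\paragraph{Quasi-convex subgroups.}
We use the following standard facts; see \cite[Chapter III.$\Gamma$]{BH}. In a torsion-free hyperbolic group, the powers of a non-trivial element form a quasi-geodesic, and its centralizer is cyclic. A torsion-free virtually cyclic group is cyclic, so every non-cyclic subgroup of a torsion-free hyperbolic group is non-elementary.

A \emph{quasi-convex product} is a set $g_0R_1g_1\cdots R_ng_n$, where the $g_i$ are elements and the $R_i$ are quasi-convex subgroups, called its \emph{members}. Finite unions of such sets are quasi-convex. The next theorem combines Theorems 1 and 3 of \cite{Min} in the torsion-free case, where every non-elementary subgroup is a $G$-subgroup in the terminology of that paper.

\begin{thm}\cite{Min}\label{minasyan}
Let $G$ be a torsion-free hyperbolic group and let $U\subseteq G$ be a finite union of quasi-convex products. Let $K\le G$ be a non-cyclic subgroup such that $|K:K\cap gRg^{-1}|=\infty$ for every $g\in G$ and every member $R$ of these products. Then $K\not\subseteq U^{-1}U$, and there is an epimorphism $\gamma$ from $G$ onto a non-cyclic torsion-free hyperbolic group $\overline G$ such that:
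\begin{enumerate}[(a)]
\item $\gamma(K)=\overline G$.
\item $\gamma$ is injective on $U$, and takes quasi-convex subsets of $U$ to quasi-convex subsets of $\overline G$.
\item Two elements of $U$ whose images are conjugate in $\overline G$ are conjugate in $G$.
\item $C_{\overline G}(\gamma(u))=\gamma(C_G(u))$ for every $u\in U$.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{pair} $(G,P)$ consists of a group $G$ and a subgroup $P$. We call the pair \emph{hyperbolic} if $G$ is non-cyclic, torsion-free and hyperbolic, and $P$ is quasi-convex and of infinite index.
\end{defn}

\begin{lem}\label{pairs}
Let $(G,P)$ be a hyperbolic pair.
\begin{enumerate}[(a)]
\item The set $\Per(h,G/P)$ is finite for every $h\in G\setminus\{1\}$.
\item For every $r\ge2$, there are infinitely many $G$-orbits of $r$-tuples of distinct points of $G/P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a locally finite Cayley graph of $G$ in which triangles are $\delta$-slim and $P$ is $\eta$-quasi-convex. There is a constant $D$ such that every geodesic from $h^{-n}$ to $h^n$ passes within $D$ of $1$. Suppose that $h^l$ fixes $gP$, where $l\geq1$, and let $n$ be a large multiple of $l$. Consider a geodesic quadrilateral with vertices $h^{-n},h^n,h^ng,h^{-n}g$. Its two sides of length $|g|$ are further than $D+2\delta$ from $1$, so the side joining $h^{-n}g$ to $h^ng$ passes within $D+2\delta$ of $1$. The endpoints of this side lie in $gP$. Hence $gP$ meets the ball of radius $D+2\delta+\eta$ about $1$, and only finitely many cosets do so.

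(b) The first assertion of Theorem \ref{minasyan}, with $K=G$, shows that $G$ is not a finite union of double cosets $PgP$. This is the case $r=2$. The general case follows by extending pairs of points to $r$-tuples.
\end{proof}

\paragraph{Trees and marked groups.}
Let $\Seq$ be the set of finite sequences of natural numbers. We write $|s|$ for the length of $s$, and $s\preceq\xi$ if $s$ is an initial segment of the finite or infinite sequence $\xi$. A \emph{tree on $\N$} is a non-empty set $T\subseteq\Seq$ which is closed under taking initial segments. Its elements are called \emph{nodes}. A \emph{branch} of $T$ is an infinite sequence whose finite initial segments all lie in $T$, and $[T]$ denotes the set of branches.

The trees on $\N$ form a compact subset of $\{0,1\}^{\Seq}$. The trees which have a branch form a complete analytic set, which in particular is not Borel \cite[Theorem 27.1]{Kec}. An analytic set is complete whenever its preimage under some continuous map is complete.

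We identify a marked $m$-generated group with a normal subgroup of the free group $\mathbb F_m$, and give $\mathcal G_m$ the topology induced from $\{0,1\}^{\mathbb F_m}$.

\section{Controlled morphisms}\label{control}

A \emph{morphism} $\phi\colon(G,P)\to(G',P')$ is a homomorphism $\phi\colon G\to G'$ with $\phi(P)\le P'$. It induces a $\phi$-equivariant map $\phi_*\colon G/P\to G'/P'$. For $F\subseteq G$, we write $FP/P$ for the image of $F$ in $G/P$.

\begin{defn}
Let $F\subseteq G$ and $k\in\N\cup\{\infty\}$. A morphism $\phi\colon(G,P)\to(G',P')$ is \emph{$(F,k)$-controlled} if the following conditions hold.
\begin{enumerate}
\item[(C1)] The map $\phi_*$ is injective on $FP/P$.
\item[(C2)] For every $h\in F\setminus\{1\}$, we have $\phi(h)\neq1$,
\[
C_{G'}(\phi(h))=\phi(C_G(h)),\qquad\text{and}\qquad \Per(\phi(h),G'/P')=\phi_*(\Per(h,G/P)).
\]
\item[(C3)] Let $r>k$. If two $r$-tuples of distinct points of $FP/P$ lie in different $G$-orbits, then their images lie in different $G'$-orbits.
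\end{enumerate}
\end{defn}

These conditions become weaker as $F$ shrinks and as $k$ grows, and (C3) is empty when $k=\infty$. In both equalities of (C2), the right side is always contained in the left side.

\begin{lem}\label{compose}
\begin{enumerate}[(a)]
\item If $\phi$ is $(F,k)$-controlled, $\psi$ is $(F',k)$-controlled and $\phi(F)\subseteq F'$, then $\psi\circ\phi$ is $(F,k)$-controlled.
\item For $n\ge n_0$, let $\phi_n\colon(G_n,P_n)\to(G_{n+1},P_{n+1})$ be an $(F_n,k)$-controlled morphism with $\phi_n(F_n)\subseteq F_{n+1}$. Let $Q$ be the direct limit of the groups $G_n$, and let $P\le Q$ be the union of the images of the subgroups $P_n$. Then $(G_n,P_n)\to(Q,P)$ is $(F_n,k)$-controlled for every $n\ge n_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition. For (b), note that a failure of any of the conditions is witnessed by finitely many elements of $Q$ and finitely many equalities in $Q$ or in $Q/P$. For example, a new periodic point of $h$ is given by an element $g$ and an equality $h^lgP=gP$ with $l\geq1$. These elements lift to some $G_j$, and for large $j$ the equalities already hold in $G_j$ or in $G_j/P_j$. The same condition then fails for $(G_n,P_n)\to(G_j,P_j)$, which contradicts (a).
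\end{proof}

\section{Small cancellation quotients}\label{quotients}

For our purposes, the subgroups which can play the role of $S$ in Theorem \ref{hull} are the non-cyclic subgroups without finite orbits.

\begin{prop}\label{quot}
Let $(G,P_1),\dots,(G,P_l)$ be hyperbolic pairs, where $l\geq1$, and let $F\subseteq G$ be finite. Let $K\le G$ be a non-cyclic subgroup which has no finite orbit in any $G/P_j$. Then there is an epimorphism $\gamma\colon G\to\overline G$ with $\gamma(K)=\overline G$ such that, for every $j$, the pair $(\overline G,\gamma(P_j))$ is hyperbolic and $\gamma\colon(G,P_j)\to(\overline G,\gamma(P_j))$ is $(F,0)$-controlled.
\end{prop}

\begin{proof}
Fix $h_0\in G\setminus\{1\}$. By Lemma \ref{pairs}(a), we may enlarge $F$ so that $1,h_0\in F$ and
\begin{equation}\label{large}
|FP_j/P_j|>|\Per(h_0,G/P_j)|\qquad\text{for all }j.
\end{equation}
Let
\[
U=\bigcup_{j=1}^l\ \bigcup_{a,b\in F}bP_ja^{-1}\ \cup\ \bigcup_{h\in F}\langle h\rangle.
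\]
The index $|K:K\cap gP_jg^{-1}|$ is the size of the $K$-orbit of $gP_j$, so it is infinite. Cyclic subgroups of $K$ also have infinite index, because $K$ is torsion-free and not cyclic. Thus Theorem \ref{minasyan} applies to $U$ and $K$. Let $\gamma\colon G\to\overline G$ be the resulting map. Fix $j$, and write $P=P_j$ and $\overline P=\gamma(P)$.

Suppose that $a,b\in F$ and $\gamma(a)\overline P=\gamma(b)\overline P$. Then $\gamma(a)=\gamma(bp)$ for some $p\in P$. Both $a$ and $bp$ lie in $U$, so $a=bp$. This proves (C1).

Next suppose that $a_i,b_i\in F$ and that $\bar g\in\overline G$ satisfies $\bar g\gamma(a_i)\overline P=\gamma(b_i)\overline P$ for $i=1,\dots,r$. For each $i$, there is $p_i\in P$ with $\bar g=\gamma(b_ip_ia_i^{-1})$. The elements $b_ip_ia_i^{-1}$ lie in $U$, so they are all equal to a single element $g$. Then $ga_iP=b_iP$ for all $i$, which proves (C3).

Let $h\in F\setminus\{1\}$. Parts (b) and (d) of Theorem \ref{minasyan} give the first two assertions of (C2). Let $\bar g\overline P$ be periodic for $\gamma(h)$, so that $\bar g^{-1}\gamma(h^n)\bar g=\gamma(p)$ for some $n\ge1$ and $p\in P$. Since $h^n,p\in U$, part (c) gives $u\in G$ with $u^{-1}h^nu=p$. Then $\bar g\gamma(u)^{-1}$ centralizes $\gamma(h^n)$, and by part (d) we have $\bar g=\gamma(cu)$ for some $c\in C_G(h^n)$. The point $cuP$ is fixed by $h^n$ and maps to $\bar g\overline P$. This completes the proof of (C2).

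Finally, $\overline P$ is quasi-convex by Theorem \ref{minasyan}(b). If it had finite index, every point of $\overline G/\overline P$ would be periodic for $\gamma(h_0)$. By (C2), we would then have $|\overline G/\overline P|\le|\Per(h_0,G/P)|$, which is impossible by (C1) and (\ref{large}).
\end{proof}

\section{Extending actions to free products}\label{products}

We now adjoin a letter which takes one given $r$-tuple to another. The subgroup $P'$ below is the one considered in \cite[Section 3.2]{HO}. We describe it geometrically, in order to see that no periodic points are created and that no orbits of longer tuples are merged.

\begin{prop}\label{extend}
Let $(G,P)$ be a hyperbolic pair, let $r\ge0$, and let $(x_1,\dots,x_r)$ and $(y_1,\dots,y_r)$ be tuples of distinct points of $G/P$. Put $G'=G\ast\langle t\rangle$. There is a subgroup $P\le P'\le G'$, equal to $P$ if $r=0$, such that the inclusion $\iota\colon(G,P)\to(G',P')$ has the following properties.
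\begin{enumerate}[(a)]
\item $t\,\iota_*(x_i)=\iota_*(y_i)$ for $i=1,\dots,r$.
\item $\iota$ is $(G,r)$-controlled.
\item The pair $(G',P')$ is hyperbolic, and $G$ has no finite orbit in $G'/P'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Bass--Serre tree with vertex set $G'/G$ and, for each $g\in G'$, an edge $e_g$ from $gG$ to $gtG$. We denote the vertex $G$ by $v_0$. Edge stabilizers are trivial, so a non-trivial element of $G$ fixes no vertex other than $v_0$.

Let $\Delta$ be the graph with vertex set $G'/P$ and, for each $g\in G'$ and $1\le i\le r$, an edge $(g,i)$ from $gy_i$ to $gtx_i$. The group $G'$ acts on $\Delta$, transitively on vertices. The formulas $\rho(gP)=gG$ and $\rho(g,i)=e_g$ define an equivariant graph map $\rho\colon\Delta\to\mathcal B$, whose fiber over $v_0$ is $G/P$. The $r$ edges lying over $e_g$ have distinct initial vertices and distinct terminal vertices, so $\rho$ is locally injective. Since $\mathcal B$ is a tree, $\rho$ embeds each connected component of $\Delta$ as a subtree.

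Let $o$ be the vertex $P$ of $\Delta$, let $D$ be its component, and let $P'$ be the stabilizer of $D$. Then $G'/P'$ is the set of components of $\Delta$, and $\iota_*$ takes a point of $G/P$ to its component. If $r=0$, there are no edges and $P'=P$. The edges $(1,i)$ give (a).

(b) A component meets each fiber of $\rho$ at most once, so $\iota_*$ is injective.

Let $h\in G\setminus\{1\}$. The centralizer of $h$ in $G'$ fixes $v_0$, and therefore equals $C_G(h)$. Suppose that $h^n$ preserves a component $E$, where $n\ge1$. Then $h^n$ fixes the vertex of $\rho(E)$ nearest to $v_0$. Since $h^n\ne1$, this vertex is $v_0$. So $E$ contains a unique point $x\in G/P$, and $h^nx=x$. This proves (C2).

Let $(u_1,\dots,u_q)$ and $(w_1,\dots,w_q)$ be tuples of distinct points of $G/P$ with $q>r$. Suppose that $g\,\iota_*(u_j)=\iota_*(w_j)$ for all $j$, where $g\in G'$. Each of these $q$ distinct components contains a vertex over $v_0$ and a vertex over $gv_0$. If $gv_0\ne v_0$, each of them contains an edge over the first edge of the geodesic from $v_0$ to $gv_0$. This is impossible, as there are only $r$ such edges. Hence $g\in G$, and $gu_j=w_j$ for all $j$ because $\iota_*$ is injective. This proves (C3).

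(c) The group $G'$ is non-cyclic, torsion-free and hyperbolic. The set $\iota_*(G/P)$ is an infinite $G$-orbit, so $P'$ has infinite index. By (C2), any finite $G$-orbit in $G'/P'$ would lie in $\iota_*(G/P)$, so there is none.

It remains to show that $P'$ is quasi-convex. Fix a finite generating set $S$ of $G$ for which triangles are $\delta$-slim and $P$ is $\eta$-quasi-convex. The Cayley graph of $G'$ with respect to $S\cup\{t\}$ consists of copies of the Cayley graph of $G$, one for each vertex of $\mathcal B$, joined by $t$-edges; the $t$-edge from $g$ to $gt$ corresponds to $e_g$. Choose a finite set $C\subseteq G$ containing $1$ such that $Co$ contains all $x_i$ and $y_i$. Let $L$ be the maximal length of an element of $C$.

Let $p\in P'$, and let $o=z_0,\dots,z_n=po$ be the reduced path in $D$ from $o$ to $po$. It projects to the geodesic from $v_0$ to $pv_0$ in $\mathcal B$. A geodesic from $1$ to $p$ in the Cayley graph therefore consists of the corresponding $t$-edges and, for each $j$, a geodesic $[u,u']$ in the copy lying over $\rho(z_j)$. Each of $u,u'$ is either $1$, or $p$, or an endpoint of one of these $t$-edges. By the definition of the edges of $\Delta$, in every case there are $c,c'\in C$ with
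\[
z_j=uco=u'c'o.
\]
Thus $uc$ and $u'c'$ lie in the same coset $ucP$. This coset is contained in $P'$, because $z_j\in D$. It follows that $[u,u']$ lies within $L+2\delta+\eta$ of $P'$. So $P'$ is quasi-convex.
\end{proof}

\section{Main theorem and applications}\label{applications}

By a \emph{weight} we mean a function $d\colon\Seq\to\{2,3,\dots\}$ such that $d(s)\le d(s')$ whenever $s\preceq s'$. For an infinite sequence $\beta$, put $d(\beta)=\sup_{s\preceq\beta}d(s)$.

\begin{thm}\label{main}
Let $G$ be a non-cyclic torsion-free hyperbolic group and let $d$ be a weight. To each tree $T$ on $\N$ one can assign a quotient $Q=Q_T$ of $G$, and infinite transitive $Q$-sets $X_\xi$ for $\xi\in T\cup[T]$, so that the following hold.
\begin{enumerate}[(a)]
\item For $\beta\in[T]$, the action on $X_\beta$ has degree $d(\beta)$. If $d(\beta)$ is finite, there are infinitely many orbits on $X_\beta^{d(\beta)+1}$. For $v\in T$, there are infinitely many orbits on $X_v^2$.
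\item Every proper subgroup of $Q$ is cyclic or has a finite orbit in some $X_\xi$.
\item $Q$ is torsion-free and simple.
\item Every $2$-transitive action of $Q$ is isomorphic to the action on $X_\beta$ for exactly one $\beta\in[T]$.
\item If $Q$ acts on an infinite set $Y$ with finitely many orbits on $Y^r$ for every $r$, then $d(\beta)=\infty$ for some $\beta\in[T]$.
\item The map $T\mapsto Q_T$ is continuous, where $Q_T$ is marked by the image of a fixed finite generating tuple of $G$.
\end{enumerate}
\end{thm}

\paragraph{The construction.}
We fix three lists which do not depend on $T$.
\begin{enumerate}
\item A list $s_0=\emptyset,s_1,s_2,\dots$ of $\Seq$, in which each sequence occurs once and comes after its proper initial segments.
\item A list $S_1,S_2,\dots$ of all finite subsets of $G$.
\item A list $\tau_1,\tau_2,\dots$ in which every expression $(a_1,\dots,a_r;b_1,\dots,b_r)$, with $r\ge1$ and $a_i,b_i\in G$, occurs infinitely often.
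\end{enumerate}
Put $V_n=T\cap\{s_0,\dots,s_n\}$. We define epimorphisms $G=G_0\to G_1\to\cdots$, hyperbolic pairs $(G_n,P_{v,n})$ for $v\in V_n$, and finite sets $F_n\subseteq G_n$. Elements of $G$ and their images in these quotients are denoted by the same letters. We start with $P_{\emptyset,0}=\{1\}$ and $F_0=\{1\}$. Stage $n\ge1$ has three steps.

\medskip
\emph{Step 1: adjoining a letter.} Let $G'=G_{n-1}\ast\langle t\rangle$, and let $P'_v=P_{v,n-1}$ for $v\in V_{n-1}$. If $s_n\notin T$, put $p=t$ and go to Step 2.

If $s_n\in T$, let $u\in V_{n-1}$ be obtained from $s_n$ by deleting its last term. Write $\tau_{|s_n|}=(a_1,\dots,a_r;b_1,\dots,b_r)$, and put $x_i=a_iP_{u,n-1}$ and $y_i=b_iP_{u,n-1}$. If $r>d(s_n)$, or if the $x_i$ are not distinct, or if the $y_i$ are not distinct, use the expression $(1;1)$ instead of $\tau_{|s_n|}$. Let $P'_{s_n}$ be the subgroup which Proposition \ref{extend} provides for $(G_{n-1},P_{u,n-1})$ and these two tuples. Put $p=b_1^{-1}ta_1\in P'_{s_n}$.

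In either case Proposition \ref{extend}, used with $r=0$ for the nodes of $V_{n-1}$, shows that $(G',P'_v)$ is hyperbolic for all $v\in V_n$. It also shows that $G_{n-1}$ has no finite orbit in any $G'/P'_v$.

\medskip
\emph{Step 2: passing to a quotient.} Let $H$ be the subgroup of $G_{n-1}$ generated by $S_n$. If $H$ is non-cyclic and has no finite orbit in any $G'/P'_v$, put $K=H$. Otherwise put $K=G_{n-1}$. Apply Proposition \ref{quot} to the pairs $(G',P'_v)$ for $v\in V_n$, the set $F_{n-1}\cup\{p\}$ and the subgroup $K$. Denote the resulting map by $\gamma\colon G'\to G_n$, and put $P_{v,n}=\gamma(P'_v)$ and $p_n=\gamma(p)$.

Since $K\le G_{n-1}$, the restriction of $\gamma$ to $G_{n-1}$ is onto. This is the epimorphism $G_{n-1}\to G_n$. The choice of $K$ ensures the following.
\begin{enumerate}
\item[$(*)$] The subgroup of $G_n$ generated by $S_n$ is cyclic, or equals $G_n$, or has a finite orbit in $G_n/P_{v,n}$ for some $v\in V_n$.
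\end{enumerate}

\emph{Step 3: protecting more elements.} By Lemma \ref{pairs}, we can choose a finite set $F_n\subseteq G_n$ such that the following hold for all $v\in V_n$.
\begin{enumerate}
\item[(F1)] $F_n$ contains $p_n$ and the images of $F_{n-1}$ and $S_n$.
\item[(F2)] For $2\le r\le n$, the set $F_nP_{v,n}/P_{v,n}$ contains $n$ different $r$-tuples of distinct points, no two of which lie in the same $G_n$-orbit.
\item[(F3)] If $h\in S_n$ is non-trivial in $G_n$ and $s\in S_n\cup\{1\}$, then
\[
s\cdot\Per(h,G_n/P_{v,n})\subseteq F_nP_{v,n}/P_{v,n}.
\]
\end{enumerate}

Stages $1,\dots,n$ use no information about $T$ other than $V_n$. For each $n$ and each possible $V_n$, we fix the choices made at stage $n$ once and for all. Then $G_n$ depends only on $V_n$.

\paragraph{The limit.}
Let $Q$ be the direct limit of the groups $G_n$. For $\xi\in T\cup[T]$, let $\xi(n)$ be the longest initial segment of $\xi$ which belongs to $V_n$. Either $\xi(n)=\xi(n-1)$, or $\xi(n)=s_n$ and $\xi(n-1)$ is the node $u$ of Step 1. In both cases we have a morphism
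\[
(G_{n-1},P_{\xi(n-1),n-1})\to(G_n,P_{\xi(n),n}).
\]
By Propositions \ref{quot} and \ref{extend} and Lemma \ref{compose}(a), it is $(F_{n-1},0)$-controlled in the first case and $(F_{n-1},d(s_n))$-controlled in the second.

Let $P_\xi\le Q$ be the union of the images of the groups $P_{\xi(n),n}$, and let $X_\xi=Q/P_\xi$. If $v\preceq\xi$, then $P_v\le P_\xi$, and so there is an equivariant map $X_v\to X_\xi$. Lemma \ref{compose}(b) gives the following.

\begin{lem}\label{limit}
For all $\xi\in T\cup[T]$ and all $n$, the morphism $(G_n,P_{\xi(n),n})\to(Q,P_\xi)$ is $(F_n,d(\xi))$-controlled. If $\xi\in V_n$, it is $(F_n,0)$-controlled.
\end{lem}

\begin{lem}\label{basic}
The group $Q$ is torsion-free and non-abelian, and each $X_\xi$ is infinite. If $h\in Q\setminus\{1\}$, then $C_Q(h)$ is cyclic and each set $\Per(h,X_\xi)$ is finite.
\end{lem}

\begin{proof}
Every $G_n$ is torsion-free and non-abelian. Both properties pass to $Q$, the second because $G$ is finitely generated. By (F2) and (C1), the set $X_\xi$ has at least $n$ points for every $n$. By (F1), the element $h$ has a preimage in some $F_n$, so the last assertion follows from (C2) and Lemma \ref{pairs}(a).
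\end{proof}

For $H\le Q$, let $\Sigma(H)$ be the set of nodes $v\in T$ such that $H$ has a finite orbit in $X_v$. The next lemma is the reason for keeping track of periodic points.

\begin{lem}\label{minimal}
Let $H$ be a proper, non-cyclic, finitely generated subgroup of $Q$. Then $\Sigma(H)$ is non-empty and has only finitely many minimal elements with respect to $\preceq$.
\end{lem}

\begin{proof}
Choose $n$ such that $H$ is generated by the image of $S_n$, and let $H_n$ be the subgroup of $G_n$ generated by $S_n$. This subgroup is proper and non-cyclic, so $\Sigma(H)\neq\emptyset$ by $(*)$. We will show that $w\in\Sigma(H)$ implies $w(n)\in\Sigma(H)$. All minimal elements of $\Sigma(H)$ then lie in the finite set $V_n$.

Let $O$ be a finite $H$-orbit in $X_w$. Put $Z=G_n/P_{w(n),n}$, and let $f\colon Z\to X_w$ be the natural map. Choose $h\in S_n$ which is non-trivial in $G_n$. By (F1), Lemma \ref{limit} and (C2),
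\[
O\subseteq\Per(h,X_w)=f(\Per(h,Z)).
\]
So the finite set $\widetilde O=\Per(h,Z)\cap f^{-1}(O)$ maps onto $O$.

Let $x\in\widetilde O$ and $s\in S_n$. Then $f(sx)\in O$, so $f(sx)=f(x')$ for some $x'\in\widetilde O$. By (F3) and (C1), we have $sx=x'$. Thus $s\widetilde O\subseteq\widetilde O$, and equality holds because $\widetilde O$ is finite. Hence $\widetilde O$ is $H_n$-invariant, and its image in $X_{w(n)}$ is a non-empty finite $H$-invariant set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\beta\in[T]$ and let $r\le d(\beta)$ be a positive integer. Take two $r$-tuples of distinct points $a_iP_\beta$ and $b_iP_\beta$, where $a_i,b_i\in G$. There is $n\geq1$ such that $s_n\preceq\beta$, $d(s_n)\ge r$ and
\[
\tau_{|s_n|}=(a_1,\dots,a_r;b_1,\dots,b_r).
\]
The corresponding tuples $(x_i)$ and $(y_i)$ at stage $n$ consist of distinct points, since their images in $X_\beta$ do. So this expression was used in Step 1, and the image of $t$ in $Q$ takes $a_iP_\beta$ to $b_iP_\beta$ for all $i$. Hence $X_\beta$ is $r$-transitive.

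Suppose that $k=d(\beta)$ is finite. By (F2), Lemma \ref{limit}, (C1) and (C3), for each $n>k$ there are at least $n$ orbits of $(k+1)$-tuples of distinct points of $X_\beta$. In particular, the degree is exactly $k$. The same argument, using the second assertion of Lemma \ref{limit}, applies to pairs of points of $X_v$.

\medskip
(b) Let $M$ be a proper non-cyclic subgroup of $Q$. It is non-abelian, because centralizers of non-trivial elements are cyclic. So $M$ is the union of a chain $M_1\le M_2\le\cdots$ of finitely generated non-cyclic subgroups. We have $\Sigma(M_1)\supseteq\Sigma(M_2)\supseteq\cdots$. Every minimal element of $\Sigma(M_{j+1})$ thus has an initial segment which is a minimal element of $\Sigma(M_j)$. By Lemma \ref{minimal} and K\"onig's lemma, there are nodes $v_1\preceq v_2\preceq\cdots$ with $v_j\in\Sigma(M_j)$. Let $\xi\in T\cup[T]$ be their union.

Let $A_j$ be the set of points of $X_\xi$ whose $M_j$-orbit is finite. It is non-empty, since $X_{v_j}$ maps equivariantly to $X_\xi$. It is finite, since it lies in $\Per(h,X_\xi)$ for any $h\in M_1\setminus\{1\}$. The decreasing sequence $A_1\supseteq A_2\supseteq\cdots$ is therefore eventually equal to a non-empty finite set, and this set is $M$-invariant.

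\medskip
(c) By Lemma \ref{basic}, $Q$ is torsion-free. Let $N$ be a proper normal subgroup, and suppose that $1\neq h\in N$. If $N$ is cyclic, then the cyclic group $C_Q(h)$ has index at most $2$ in $Q$. The torsion-free group $Q$ is then cyclic, contrary to Lemma \ref{basic}. Otherwise, by (b), $N$ has a finite orbit in some $X_\xi$. As $N$ is normal and $Q$ is transitive, all $N$-orbits in $X_\xi$ are finite. Then $\Per(h,X_\xi)=X_\xi$ is infinite, which again contradicts Lemma \ref{basic}.

\medskip
Before proving (d) and (e), we make an observation. Suppose that $M\le Q$ preserves a non-empty finite set $A\subseteq X_\xi$. The translates of $A$ cover $X_\xi$, so every point of $X_\xi^r$ lies in a product $g_1A\times\dots\times g_rA$. Such a product depends only on $(g_1M,\dots,g_rM)$. Therefore
\begin{equation}\label{count}
|Q\backslash X_\xi^r|\le|A|^r\cdot|Q\backslash(Q/M)^r|.
\end{equation}

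(d) Let $Q$ act $2$-transitively on $Y$, and let $M$ be the stabilizer of a point $y$. The action is faithful by (c), and $M$ is a maximal subgroup.

Suppose that $M$ is cyclic. Being abelian, faithful and transitive on $Y\setminus\{y\}$, it acts freely on this set. An element which interchanges $y$ with another point then has order $2$, contradicting (c).

By (b), $M$ preserves a non-empty finite set $A\subseteq X_\xi$. By (a) and (\ref{count}) with $r=2$, $\xi$ is a branch. In particular, $X_\xi$ is $2$-transitive. The stabilizer of $A$ is a proper subgroup, so it equals $M$, and $Y$ is isomorphic to the set of translates of $A$. By Neumann's lemma \cite[Lemma 2.3]{Neu}, which applies to any action without finite orbits, some translate of $A$ is disjoint from $A$. Since $Y$ is $2$-transitive, any two different translates of $A$ are disjoint.

If $|A|\ge2$, some element of $Q$ fixes one point of $A$ and moves another out of $A$. This produces a different translate which meets $A$. Hence $|A|=1$ and $Y\cong X_\xi$.

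For uniqueness, let $\beta\ne\beta'$ be branches. Choose $n$ with $s_n\preceq\beta$ and $s_n\not\preceq\beta'$, so that $\beta'(n)\in V_{n-1}$. The element $p$ of stage $n$ has exponent sum $1$ in $t$, so no non-trivial power of it is conjugate into $G_{n-1}$. It therefore has no periodic point in $G'/P'_{\beta'(n)}$. By Step 2, $p_n$ is non-trivial and has no periodic point in $G_n/P_{\beta'(n),n}$. By (F1) and Lemma \ref{limit}, its image in $Q$ has no periodic point in $X_{\beta'}$. But this image belongs to $P_\beta$, and so it fixes a point of $X_\beta$. Thus $X_\beta\not\cong X_{\beta'}$.

\medskip
(e) Passing to an infinite orbit, we may assume that $Y=Q/M$ with $M$ of infinite index. Then $M$ has finitely many orbits on $Y$ and on $Y^2$. In particular, it has an infinite orbit $O\subseteq Y$. If $M$ were cyclic, it would have infinitely many orbits on $O^2$. So by (b), $M$ has a finite orbit in some $X_\xi$. By (\ref{count}), $Q$ has finitely many orbits on $X_\xi^r$ for every $r$. By (a), $\xi$ is a branch with $d(\xi)=\infty$.

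\medskip
(f) Let $g\in G$, and choose $n$ with $g\in S_n$. By (F1) and (C2), $g$ is trivial in $Q_T$ if and only if it is trivial in $G_n$. This depends only on $V_n$, which is a locally constant function of $T$.
\end{proof}

\paragraph{Prescribing the multiply transitive actions.}
From now on we use the following weight. Put $d(\emptyset)=2$. Put $d(s)=|s|+1$ if the first term of $s$ is $0$, and $d(s)=j+1$ if the first term of $s$ is $j\ge1$. Given trees $T_k$ for $k\in\{2,3,\dots,\infty\}$, we define their \emph{join} to be the tree
\[
T=\{\emptyset\}\cup\{0^\frown s: s\in T_\infty\}\cup\bigcup_{2\le k<\infty}\{(k-1)^\frown s:s\in T_k\},
\]
where $^\frown$ denotes concatenation. The branches of $T$ of weight $k$ are in bijection with the branches of $T_k$. By parts (a), (c) and (d) of Theorem \ref{main}:
\begin{enumerate}
\item[$(**)$] For $2\le k\le\infty$, the isomorphism classes of actions of $Q_T$ of degree $k$ are in bijection with $[T_k]$, and all these actions are faithful.
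\end{enumerate}

\begin{thm}\label{spectrum}
Let $G$ be a non-cyclic torsion-free hyperbolic group, and for $2\le k\le\infty$ let $\kappa_k\le\aleph_0$ or $\kappa_k=2^{\aleph_0}$. Then $G$ has a torsion-free simple quotient with exactly $\kappa_k$ isomorphism classes of actions of degree $k$, for every $k$.
\end{thm}

\begin{proof}
Let $T_k$ be $\{\emptyset\}$ if $\kappa_k=0$, a union of $\kappa_k$ rays meeting only at the root if $0<\kappa_k\le\aleph_0$, and the binary tree if $\kappa_k=2^{\aleph_0}$. Apply $(**)$ to the join.
\end{proof}

\begin{rem}\label{sharp}
For a countable group $Q$, the subgroups $P$ such that $Q/P$ has degree $k$ form a Borel subset of $\{0,1\}^Q$. This set is countable or has cardinality $2^{\aleph_0}$ \cite[Theorem 13.6]{Kec}, and each conjugacy class is countable. So the restriction on $\kappa_k$ is necessary.
\end{rem}

\begin{cor}\label{counter}
Every non-cyclic torsion-free hyperbolic group has a torsion-free simple quotient $Q$ with $\td(Q)=\infty$ which is not highly transitive. Every action of $Q$ on an infinite set has infinitely many orbits on $r$-tuples for some $r$.
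\end{cor}

\begin{proof}
Let $T_k$ be a single ray for each finite $k$, let $T_\infty=\{\emptyset\}$, and let $T$ be the join. Apply $(**)$ and Theorem \ref{main}(e) to $Q=Q_T$.
\end{proof}

\paragraph{High transitivity in the space of marked groups.}

\begin{thm}\label{analytic}
Let $m\ge2$.
\begin{enumerate}[(a)]
\item The set $\mathcal{HT}\subseteq\mathcal G_m$ of highly transitive groups is complete analytic. So is the set of groups with $\td\ge k$, for each $2\le k\le\infty$.
\item There is a compact set $\mathcal K\subseteq\mathcal G_m$ of torsion-free simple groups of infinite transitivity degree such that $\mathcal K\cap\mathcal{HT}$ is not Borel.
\end{enumerate}
\end{thm}

\begin{proof}
Consider pairs $(N,P)$ of subgroups of $\mathbb F_m$. The statement that $N$ is the intersection of the conjugates of $P$ involves only quantifiers over $\mathbb F_m$. The same is true of the statement that $\mathbb F_m/P$ is $k$-transitive. These conditions therefore define Borel sets of pairs. Projecting to the first coordinate, we see that $\mathcal{HT}$ is analytic, and that so is $\{\td\ge k\}$ for finite $k$. The set $\{\td=\infty\}$ is a countable intersection of analytic sets, so it is analytic too.

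Apply Theorem \ref{main} to $G=\mathbb F_m$. Given a tree $R$, let $\Phi(R)=Q_T$, where $T$ is the join of $T_\infty=R$ and of the trees $T_k=\{\emptyset\}$ for finite $k$. The map $\Phi$ is continuous by Theorem \ref{main}(f). By $(**)$, the group $\Phi(R)$ is highly transitive if $R$ has a branch, and has transitivity degree $1$ otherwise. So each of the sets in (a) pulls back to the set of trees with a branch, which proves (a).

Define $\Psi(R)$ in the same way, but with $T_k$ a single ray for every finite $k$. Then $\Psi$ is continuous, and its image $\mathcal K$ is compact. By $(**)$, every $\Psi(R)$ has infinite transitivity degree, and $\Psi(R)\in\mathcal{HT}$ if and only if $R$ has a branch. Hence $\Psi^{-1}(\mathcal K\cap\mathcal{HT})$ is not Borel, which proves (b).
\end{proof}

A group $Q$ is \emph{mixed identity free} if, for every $l$ and every non-trivial $w\in Q\ast\mathbb F_l$, some homomorphism $Q\ast\mathbb F_l\to Q$ which is the identity on $Q$ does not kill $w$.

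\begin{cor}\label{mif}
Let $m\ge 2$. Every Borel subset of $\mathcal G_m$ which contains all torsion-free simple highly transitive groups also contains a torsion-free simple group of infinite transitivity degree which is not highly transitive. In particular, there is such a group which is $2$-generated and mixed identity free.
\end{cor}

\begin{proof}
The intersection of the given set with $\mathcal K$ is Borel and contains $\mathcal K\cap\mathcal{HT}$. By Theorem \ref{analytic}(b), the containment is strict.

For the last assertion, fix $w\in\mathbb F_m\ast\mathbb F_l$. Whether $w$ is trivial in $Q\ast\mathbb F_l$ is decided by finitely many equalities in $Q$, so it is a clopen condition on $Q\in\mathcal G_m$. The existence of a substitution which does not kill $w$ is an open condition. Hence the mixed identity free groups form a Borel set. This set contains every torsion-free highly transitive group, by \cite[Theorem 1.6]{HO}.
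\end{proof}

\begin{rem}
We have not shown that every countable acylindrically hyperbolic group has a quotient as in Corollary \ref{counter}. Theorem \ref{hull} says nothing about subgroups which act elliptically, and in our argument these would also have to be ruled out as point stabilizers.
\end{rem}

\end{document}
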